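# The hyperdeterminant of a 3-tensor is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillar and Lim conjectured that it is NP-hard to decide whether the hyperdeterminant of a 3-tensor vanishes. We prove this by a deterministic many-one reduction. The reduction works in every order at least three and in every admissible format with sufficiently long sides, including $n\times n\times n$. We also prove that the magnitude of the hyperdeterminant is #P-hard to approximate within a doubly exponential factor, even for 0/1 tensors, and that polynomial-size circuits for the hyperdeterminant would give polynomial-size circuits for the permanent.

## 1. Introduction

A tensor of format $(d_1+1)\times\dots\times(d_k+1)$, with all $d_j\ge1$, is a multilinear form $T$ on complex vector spaces of these dimensions. A *singular point* of $T$ is a $k$-tuple of nonzero vectors such that inserting any $k-1$ of them into their slots gives the zero linear form. The tensor is *degenerate* if it has a singular point.

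Put $D=\sum_j d_j$. The format is *admissible* if $2d_j\le D$ for all $j$, and is a *boundary format* if moreover equality holds for some $j$. In an admissible format, the degenerate tensors are the zeros of one polynomial: the hyperdeterminant $\operatorname{Det}$ of Cayley and Gelfand–Kapranov–Zelevinsky [GKZ].

Hillar and Lim conjectured that deciding $\operatorname{Det}(T)=0$ for 3-tensors is NP-hard [HL, Conjecture 1.9]. They also conjectured hardness of approximation, #P-hardness, VNP-hardness, and hardness in the cubical format [HL, Conjecture 13.1].

### Previous results

- Hillar and Lim [HL] proved NP-hardness of bilinear feasibility problems in unrestricted formats.
- Narayanan [N] proved that hyperdeterminant vanishing is NP-hard in order **at least four**, under **randomized** reductions. This is the strongest previous hardness result that I know.
- Majumdar [M] studied the different problem of finding a *real* singular point in an unrestricted format. He lists deterministic hardness of hyperdeterminant vanishing as open and describes a derandomization obstacle to the existing approach.
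- Joux and Narayanan [JN] gave arithmetic circuits for boundary formats.

The hardness results of Barvinok and Gurvits recalled in [HL] concern a different polynomial, the combinatorial hyperdeterminant.

### New results

**Theorem 1 (vanishing).** Deciding whether $\operatorname{Det}(T)=0$ is NP-hard under deterministic polynomial-time many-one reductions in each of the following settings.

**(a)** Integer tensors of format $n\times\dots\times n$, of any fixed order $k\ge3$. More generally, a 3-dimensional matching instance with $E$ triples reduces to a tensor of any prescribed admissible format of order $k$ whose sides all exceed $2E$. The running time is polynomial in the sides.

**(b)** 3-tensors of boundary format with entries in $\{0,1\}$.

In particular, approximating $|\operatorname{Det}|$ within any factor is NP-hard. The value can have exponentially many digits, so we state counting hardness for its logarithm.

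**Theorem 2 (magnitude).** The following tasks are #P-hard, even under the promise that $\operatorname{Det}(T)\ne0$.

**(a)** Given an integer $n\times n\times n$ tensor, compute $\log_2|\operatorname{Det}(T)|$ within additive error $2^{n/20}$.

**(b)** Given a 0/1 tensor of order three and boundary format, with longest side $n$, compute $\log_2|\operatorname{Det}(T)|$ within additive error $2^{n^{1/6}}$.

Let $\mathsf L(F)$ be the least size of a division-free arithmetic circuit for $F$ over $\mathbb C$, with no degree restriction. Let $\underline{\mathsf L}(F)$ be the least $s$ such that $F$ is a limit of polynomials with circuits of size at most $s$.

**Theorem 3 (algebraic hardness).** For $m\ge2$:

**(a)** $\mathsf L(\operatorname{per}_m)\le m^{O(1)}\,\mathsf L(\operatorname{Det}_{2m+1,\,2m+1,\,4m+1})$.

**(b)** $\underline{\mathsf L}(\operatorname{per}_m)\le m^{O(1)}\,\underline{\mathsf L}(\operatorname{Det}_{n,n,n})$, where $n=2m^2+1$.

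Thus the hyperdeterminant is VNP-hard in the sense that polynomial-size circuits for it imply $\mathrm{VP}=\mathrm{VNP}$.

Theorem 1 settles Conjecture 1.9, including its cubical version. Two refinements in the cubical format are not proved here. Our cubical instances have entries of polynomial bit length rather than 0/1 entries, and Theorem 3(b) concerns border complexity rather than exact complexity.

### The idea

Van den Berg, Christandl, Lysikov, Nieuwboer, Walter and Zuiddam [BCL+] separate moment polytopes using the polynomial multiplication tensor of format $a\times b\times(a+b-1)$. This tensor is a restriction of a unit tensor, through evaluation at $a+b-1$ points. It also has maximal minrank: every nonzero combination of its $a$ slices has rank $b$. They contrast it with tensors in which the projective dimension theorem forces a slice of small rank.

In this format, the full-rank property is exactly the condition $\operatorname{Det}\ne0$. We keep the evaluation decomposition and alter one functional. A solution of a subset-sum instance then forces a singular point, again by the projective dimension theorem. Away from boundary format, we must also exclude all unintended singular points. We do this by giving the summands widely separated weights (Lemma 5).

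The encoding of subset sum in Vandermonde-type minors goes back to Khachiyan [Kh] and Vardy [Va]. The separated weights are in the spirit of Viro's patchworking.

## 2. Preliminaries

We use the following facts from [GKZ, Chapter 14, §§1–3].

**(G1)** In an admissible format, $\operatorname{Det}$ is a homogeneous integer polynomial, irreducible over $\mathbb C$, whose zeros are the degenerate tensors. It is invariant under the special linear group of each slot.

**(G2)** For $k=3$ and $d_3=d_1+d_2$, we have $\operatorname{Det}(T)=0$ if and only if $T(f,g,\cdot)=0$ for some nonzero $f,g$. The degree is $(d_3+1)!/(d_1!\,d_2!)$.

**(G3)** For $k=3$, the degree is the coefficient of $x^{d_1}y^{d_2}z^{d_3}$ in $(1-xy-xz-yz-2xyz)^{-2}$. Evaluating at $x=y=z=1/4$ shows that it is at most $2\cdot4^D$.

We identify $\mathbb C^{d+1}$ with the space $V_d$ of polynomials
$$f=f_0x^d+f_1x^{d-1}+\dots+f_d.$$
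Given numbers $a_i$ and an index set $A$, put
$$a(A)=\sum_{i\in A}a_i,\qquad F_A=\prod_{i\in A}(x-a_i).$$
All norms are maximum norms.

### Encoding matchings

Deciding whether a 3-uniform hypergraph has a perfect matching is NP-hard [Ka]. Counting perfect matchings in a graph is #P-hard [V]. We always assume that there are no repeated edges or isolated vertices, and that the edge size divides the number of vertices.

Suppose there are $E$ edges, and number the vertices $0,1,2,\dots$. Assign to edge $i$ the integer $a_i$, and define the target $\tau$, by
$$a_i=\sum_{v\in\text{edge }i}(E+1)^v,\qquad \tau=\sum_v(E+1)^v.$$
Call $A$ a *solution* if $a(A)=\tau$. No carries occur, so the solutions are exactly the perfect matchings. They all have the same known size, which is at most $E$.

We use two modifications.

**Padding.** Given $d\ge E$ and $q\ge d+E$, we can arrange that there are $q$ distinct positive integers $a_i$ and that every solution has size $d$. First add isolated edges until the matching size is $d$. Then encode, and append the numbers $\tau+1,\tau+2,\dots$ as needed.

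**Amplification.** Adding $b$ disjoint 4-cycles to a graph multiplies the number of solutions by $2^b$. An estimate of the new count with error less than $2^{b-1}$ therefore determines the original count.

## 3. A nondegeneracy criterion

Call an integer $r\times(d+1)$ matrix, with $r\ge d+1$, *$\kappa$-regular* if all its maximal minors are nonzero and have absolute value at most $\kappa/r$.

**Lemma 4.** Let $L$ be $\kappa$-regular.

1. A nonzero vector $u$ in the complex column space of $L$ has at most $d$ coordinates with $|u_i|<\|u\|/\kappa$.
2. A nonzero complex vector $v$ with $v^{\mathsf T}L=0$ has at most $r-d-2$ coordinates with $|v_i|<\|v\|/\kappa$.

*Proof.* Let $S$ be any set of $d+1$ row indices. By Cramer's rule, each row has the form $L_i=\sum_{s\in S}\lambda_{is}L_s$ with $|\lambda_{is}|\le\kappa/r$. Hence
$$u_i=\sum_{s\in S}\lambda_{is}u_s,\qquad v_s=-\sum_{i\notin S}\lambda_{is}v_i\quad(s\in S).$$
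It follows that $\|u\|\le\kappa\max_{s\in S}|u_s|$ and $\|v\|\le\kappa\max_{i\notin S}|v_i|$. Since $S$ is arbitrary, both claims follow. ∎

**Lemma 5 (separated weights).** For $j\in[k]$, let $L^{(j)}$ be a $\kappa$-regular $r\times(d_j+1)$ matrix. Let $c_1,\dots,c_r$ be nonzero complex numbers, any two of which differ in absolute value by a factor greater than $\kappa^{2k+2}$. Put
$$T(f^{(1)},\dots,f^{(k)})=\sum_{i=1}^r c_i\prod_{j=1}^k\bigl(L^{(j)}f^{(j)}\bigr)_i.$$
At a singular point of $T$, each of the $r$ products has at least two vanishing factors. In particular, $T$ is nondegenerate if $2r>D$.

*Proof.* Take a singular point, scaled so that each $u^{(j)}=L^{(j)}f^{(j)}$ has norm $1$. Define
$$v_i^{(j)}=c_i\prod_{l\ne j}u_i^{(l)}.$$
Singularity says that $(v^{(j)})^{\mathsf T}L^{(j)}=0$ for every $j$.

Suppose that $\mu=\max_j\|v^{(j)}\|$ is positive, and choose $j$ attaining it. By Lemma 4, at least $r-d_j-(r-d_j-2)=2$ indices $i$ satisfy both
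$$|u_i^{(j)}|\ge1/\kappa\qquad\text{and}\qquad |v_i^{(j)}|\ge\mu/\kappa.$$
Fix such an index and put $p=c_i\prod_l u_i^{(l)}$. Since $p=u_i^{(j)}v_i^{(j)}$, we have
$$\mu\kappa^{-2}\le|p|\le\mu.$$
For every $l$ we also have $|p|=|u_i^{(l)}v_i^{(l)}|\le\mu|u_i^{(l)}|$. Thus $\kappa^{-2}\le|u_i^{(l)}|\le1$ for all $l$, and therefore
$$\mu\kappa^{-2}\le|c_i|\le\mu\kappa^{2k}.$$
This holds for two different indices, contradicting the separation of the weights.

Hence all $v^{(j)}$ vanish. For each $i$, this forces at least two of the numbers $u_i^{(j)}$ to vanish. Each $u^{(j)}$ has at most $d_j$ zero coordinates, so $2r\le D$. ∎

## 4. NP-hardness in every format

Fix an admissible format of order $k\ge3$, and put $q=\lfloor D/2\rfloor$. Then $d_j\le q$ for every $j$. Let $a_1,\dots,a_q$ be distinct integers and let $\tau$ be an integer, all of absolute value at most an integer $M\ge2$. Set
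$$\kappa=(q+1)\,(q+1)!\,M^{q(q+1)},\qquad t=2\kappa^{2k+2}.$$

On $V_{d_1}$ define the functional $\ell_\tau(f)=\tau f_0+f_1$. For $|A|=d_1$,
$$\ell_\tau(F_A)=\tau-a(A).\tag{1}$$
Define two tensors on $V_{d_1}\times\dots\times V_{d_k}$:
$$T_0=\sum_{i=1}^q t^i\prod_{j=1}^k f^{(j)}(a_i),\qquad R_\tau=\ell_\tau(f^{(1)})\prod_{j=2}^k f^{(j)}_0.\tag{2}$$
Their entries are integers. For fixed $k$, they can be computed in time polynomial in $D$ and $\log M$.

**Proposition 6.** Let $\varepsilon\in\mathbb C$ with $0<|\varepsilon|\le1$. Then $T_0+\varepsilon R_\tau$ is degenerate if and only if some $A\subseteq[q]$ of size $d_1$ has $a(A)=\tau$.

*Proof.* **Suppose no such $A$ exists.** The tensor has the form in Lemma 5, with $r=q+1$ and weights $t,\dots,t^q,\varepsilon$. The rows of $L^{(j)}$ are the evaluations at the $a_i$, followed by $\ell_\tau$ if $j=1$ and by $f\mapsto f_0$ otherwise.

A maximal minor that avoids the last row is a nonzero Vandermonde determinant. Consider a minor that uses the last row and the evaluations indexed by $A$. Compute it in the basis $1,x,\dots,x^{d_j-1},F_A$. Up to sign, it is the Vandermonde determinant on $A$ times the value of the last row on $F_A$. That value is $\tau-a(A)$ or $1$, so the minor is nonzero.

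All matrix entries have absolute value at most $M^q$, so the matrices are $\kappa$-regular. Since $2(q+1)>D$, Lemma 5 shows that the tensor is nondegenerate.

**Suppose such an $A$ exists.** Put $s=q-d_1$. We first check that
$$\sum_{j\ge2}\min(d_j,s)\ge2s.\tag{3}$$
This is immediate if two of $d_2,\dots,d_k$ are at least $s$. If none is, the sum equals $D-d_1\ge2s$. If exactly one is, say $d_l$, the sum equals $s+D-d_1-d_l$. This is at least $2s$ because $d_l\le q$ and $D\ge2q$.

By (3), there are sets $A_2,\dots,A_k\subseteq[q]\setminus A$, with $|A_j|\le d_j$, that cover each element of $[q]\setminus A$ exactly twice. To obtain them, list $[q]\setminus A$ twice in the same order and cut the list into consecutive blocks of lengths at most $\min(d_j,s)$.

We seek a singular point of the form
$$f^{(1)}=F_A,\qquad f^{(j)}=F_{A_j}g^{(j)},\quad 0\ne g^{(j)}\in V_{d_j-|A_j|}\quad(j\ge2).$$
Each summand of $T_0$ indexed outside $A$ has two vanishing factors, so it contributes to no contraction. In the other summands, and in $R_\tau$, the first factor vanishes. Thus every contraction that leaves a slot $j\ge2$ free is zero.

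The contraction that leaves the first slot free is a functional on $V_{d_1}$ annihilating $F_A$. Its vanishing amounts to $d_1$ multilinear equations in $g^{(2)},\dots,g^{(k)}$. These are linear equations on a Segre variety of dimension
$$\sum_{j\ge2}(d_j-|A_j|)=D-d_1-2s=d_1+(D-2q)\ge d_1.$$
By the projective dimension theorem they have a common zero. This gives a singular point. ∎

**Proof of Theorem 1(a).** Order the slots so that $d_1$ is smallest. Then $d_1\ge2E$ and $q-d_1\ge\lfloor d_1/2\rfloor\ge E$. Encode the matching instance, padded to $q$ numbers and solution size $d_1$. Output $T_0+R_\tau$. By Proposition 6, its hyperdeterminant vanishes exactly when a perfect matching exists. ∎

## 5. Boundary format

### 5.1 A product formula

View a tensor of format $(d+1)\times(N-d+1)\times(N+1)$ as a list of $N+1$ bilinear forms on $V_d\times V_{N-d}$, called its slices. The polynomial multiplication tensor $P$ has slices
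$$(fg)_s=\sum_{i+j=s}f_ig_j,\qquad 0\le s\le N.$$
Since $\mathbb C[x]$ has no zero divisors, (G2) gives $\operatorname{Det}(P)\ne0$.

Let $Q=\sum_{s=0}^N Q_sx^{N-s}$ be monic, and let $B$ be a bilinear form. Define $T_{Q,B}$ to have slices $B,\sigma_1,\dots,\sigma_N$, where
$$\sigma_s=(fg)_s-Q_s(fg)_0.$$
Label the $N$ roots of $Q$, with multiplicity. In this section $A$ ranges over the $d$-element sets of labels, and $F_A$ is formed from the corresponding roots. Write $B(A)=B(F_A,F_{A^c})$.

The next formula is an instance of the classical Poisson product formula for resultants.

**Proposition 7.** $\displaystyle\operatorname{Det}(T_{Q,B})=\operatorname{Det}(P)\prod_A B(A)$.

*Proof.* By continuity we may assume that the roots are distinct. Nonzero $f,g$ annihilate all the $\sigma_s$ exactly when $fg$ is a nonzero scalar multiple of $Q$. Up to scaling, these pairs are the $(F_A,F_{A^c})$.

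By (G2), the left side, as a polynomial in $B$, vanishes exactly on the $\binom Nd$ distinct hyperplanes $B(A)=0$. By (G1), $\operatorname{Det}$ is homogeneous of the same degree in each slice. By (G2), that degree is $\binom Nd$. Hence the left side is a constant times $\prod_A B(A)$.

To find the constant, take $B=(fg)_0$. Every factor is then $1$, and $T_{Q,B}$ is obtained from $P$ by a unitriangular change of slices. ∎

### 5.2 Tensors with 0/1 entries

Call $Q$ *additive* if its coefficient positions can be ordered, starting with position $0$, so that for every $s\ne0$,
$$Q_s=-\sum_{s'\in J_s}Q_{s'}$$
for some set $J_s$ of earlier positions.

Given such an ordering, put $\sigma_0=0$ and replace each slice $\sigma_s$ by
$$\sigma_s+\sum_{s'\in J_s}\sigma_{s'}=(fg)_s+\sum_{s'\in J_s}(fg)_{s'}.\tag{4}$$
This change is unitriangular, so it preserves $\operatorname{Det}$. The new slices have 0/1 entries.

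Every monic integer polynomial can be made additive by adjoining small roots.

**Lemma 8.** Let $G\in\mathbb Z[x]$ be monic of degree $w-1\ge1$, with coefficients of absolute value at most $2^{K-3}$. There is a monic integer polynomial $H$ of degree $2K$, depending only on $K$, such that:

- $G(x)H(x^w)$ is additive;
- the roots of $H(x^w)$ have absolute value less than $4$ and sum to zero.

The ordering and the sets $J_s$ can be found in time polynomial in $K$ and $w$.

*Proof.* Put $H(y)=\sum_{i=0}^{2K}h_iy^{2K-i}$, where
$$h_0=1,\qquad h_{2j+1}=h_{2j+2}=-(-2)^j\quad(0\le j<K).$$
Since $|h_i|\le2^i$, the leading term exceeds the sum of the other terms in absolute value when $|y|\ge4$. This gives the root bound. The roots of $H(x^w)$ sum to zero because $w\ge2$.

For $0\le s<w$, the coefficient of $G(x)H(x^w)$ in position $iw+s$ is $h_iG_s$. List the positions in three stages.

First list those with $s=0$, in increasing order of $i$. The required relations are
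$$h_1=h_2=-h_0,\qquad h_{2j+1}=h_{2j+2}=-(h_{2j-1}+h_{2j})\quad(j\ge1).\tag{5}$$

Next list those with $i=0$ and $s>0$. Each $G_s$ has an expansion in base $-2$ with at most $K$ digits. It is therefore minus the sum of a subset of the numbers $h_{2j+1}$.

Finally list the remaining positions in increasing order of $i$, using (5) multiplied by $G_s$. ∎

**Proof of Theorems 1(b) and 2(b).** Take an encoded instance $a_1,\dots,a_q,\tau$ with solution size $d\le q$. Let $C$ be its number of solutions. Let $\beta$ be the maximum of $q$, the bit length of $\tau+\sum_i a_i$, and a sufficiently large absolute constant. Put $Z=2^{\beta^2}$.

For $\theta\in\{0,1,2\}$, let $G_\theta$ be the monic polynomial with roots
$$\rho_0=Z\Bigl(\tau-\sum_{i=1}^q a_i\Bigr)+\theta,\qquad \rho_i=Za_i\quad(1\le i\le q).$$
Its coefficients have $O(\beta^3)$ bits. Apply Lemma 8 with $w=q+2$ and the same $K=O(\beta^3)$ for all three values of $\theta$. We obtain additive polynomials $Q^{(\theta)}$ of degree $N=O(\beta^4)$. Their adjoined roots do not depend on $\theta$. The sum of all roots of $Q^{(\theta)}$ is $Z\tau+\theta$.

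Take $B=f_0g_1$, and let $U_\theta$ be the 0/1 tensor obtained from $T_{Q^{(\theta)},B}$ by (4). Since $B(A)$ is minus the sum of the roots outside $A$, we have
$$B(A)=\rho(A)-Z\tau-\theta=Zm_A+\xi_A,$$
where
$$m_A=\begin{cases}a(A\cap[q])-\tau,&0\notin A,\\[2pt] -a([q]\setminus A),&0\in A.\end{cases}$$
Here $\xi_A$ is the sum of the adjoined roots in $A$, with $\theta$ subtracted if $0\notin A$. In particular, $|\xi_A|\le4d+2\le Z/2$.

If $0\in A$, then $[q]\setminus A$ is nonempty, so $m_A\ne0$. If $0\notin A$ and $m_A=0$, then $A\cap[q]$ is a solution. It has $d$ elements, so it is all of $A$. Consequently:

- if $A$ is a solution, then $B(A)=-\theta$;
- otherwise $|B(A)|\ge Z/2$, and $B(A)$ changes by at most $1$ when $\theta$ changes from $1$ to $2$.

By Proposition 7, $\operatorname{Det}(U_0)=0$ exactly when $C>0$. This proves Theorem 1(b).

Both $U_1$ and $U_2$ are nondegenerate, and
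$$\left|\log_2\left|\frac{\operatorname{Det}(U_2)}{\operatorname{Det}(U_1)}\right|-C\right|\le\frac8Z\binom Nd\le\frac{8N^\beta}{2^{\beta^2}}<\frac1{10}.$$

Now start from a graph with $E$ edges and amplify with $b$ four-cycles, where $b$ is the larger of $E$ and a sufficiently large constant. Then $\beta=O(b\log b)$, so the longest side is $n=N+1=O(b^5)$. Two estimates as in Theorem 2(b) determine $C$ with error at most
$$2\cdot2^{n^{1/6}}+\tfrac1{10}<2^{b-1}.$$
This determines the number of perfect matchings of the original graph. ∎

### 5.3 Computing the permanent

We use a standard fact about circuits. Suppose $\prod_\alpha(1+\varepsilon z_\alpha)$ has a circuit of size $s$, where the $z_\alpha$ are polynomials in other variables. Simulate the circuit modulo $\varepsilon^{J+1}$ and apply Newton's identities. This computes the power sums $\sum_\alpha z_\alpha^j$, for $1\le j\le J$, in size $(s+1)\operatorname{poly}(J)$, however many factors there are.

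**Proof of Theorem 3(a).** Take $d=2m$ and $N=4m$, and suppose that $\operatorname{Det}$ has a circuit of size $s$. Apply Proposition 7 with
$$B=(fg)_0+\varepsilon(B_1+\lambda B_2).$$
Compute the power sums and interpolate in $\lambda$. This gives the mixed moments $\sum_A B_1(A)^iB_2(A)^j$. Hence, for any polynomial $\Psi$ of degree $m^{O(1)}$, we can compute
$$\sum_A\Psi\bigl(B_1(A),B_2(A)\bigr)\tag{6}$$
from the coefficients of $Q,B_1,B_2$ in size $s\,m^{O(1)}$.

Let the roots of $Q$ be the pairs $i,\ i+\delta$ for $i\in[2m]$, and put $r_i=\prod_{j\in[2m]\setminus\{i\}}(i-j)$. For a given $A$, write $f=F_A$ and $g=F_{A^c}$. Call pair $i$ *positive* if its root $i+\delta$ is assigned to $f$ and its root $i$ to $g$. Call it *negative* if the assignment is reversed. Let $n_+$ and $n_-$ count the two types.

The product $f(i)g(i+\delta)$ vanishes unless pair $i$ is positive. In that case it equals $-\delta^2r_i^2+O(\delta^3)$. The same holds for $f(i+\delta)g(i)$ and negative pairs. Therefore the bilinear form
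$$B_1=-\delta^{-2}\sum_{i=1}^{2m}r_i^{-2}\Bigl((2m+1)f(i)g(i+\delta)+f(i+\delta)g(i)\Bigr)$$
satisfies
$$B_1(A)=(2m+1)n_++n_-+O(\delta).$$
The integer $(2m+1)n_++n_-$ determines both counts. Choose a polynomial $\psi$ of degree $O(m^2)$ whose value at this integer is $(-1)^{n_-}$ when $n_++n_-=2m$, and is zero when $n_++n_-<2m$.

For an $m\times m$ matrix $X$ of variables, put
$$B_2=-\delta^{-2}\sum_{i,j=1}^m X_{ij}\,\frac{f(i)\,g(m+j+\delta)}{r_i\,r_{m+j}}.$$
We always have $B_2(A)=O(\delta^{-2})$. If $n_++n_-<2m$, then $\psi(B_1(A))=O(\delta)$.

The sets $A$ with $n_++n_-=2m$ correspond to the vectors $y\in\{0,1\}^{2m}$ indicating their positive pairs. For such a set,
$$f(i)=-\delta y_ir_i+O(\delta^2),\qquad g(i+\delta)=\delta y_ir_i+O(\delta^2),$$
and so $B_2(A)=\sum_{i,j}X_{ij}y_iy_{m+j}+O(\delta)$. It follows that
$$\begin{aligned}
\sum_A\psi(B_1(A))^{2m+1}B_2(A)^m
&=\sum_{y\in\{0,1\}^{2m}}(-1)^{2m-|y|}\Bigl(\sum_{i,j}X_{ij}y_iy_{m+j}\Bigr)^m+O(\delta)\\
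&=m!\operatorname{per}(X)+O(\delta).
\end{aligned}$$
The last step is inclusion–exclusion. The surviving terms are the sequences of $m$ edges of $K_{m,m}$ that cover all $2m$ vertices.

The left side is a Laurent polynomial in $\delta$ whose exponents have absolute value $m^{O(1)}$. For each fixed $\delta\ne0$, it is of the form (6). Interpolation at polynomially many values of $\delta$ extracts its constant term exactly. ∎

## 6. Counting in the cubical format

Now let $k=3$ and $d_1=d_2=d_3=d$, where $d\ge2$ is even. Then $q=3d/2$. Let $T_0$ be the tensor in (2).

Let $I=(I_1,I_2,I_3)$ range over the ordered partitions of $[q]$ into three sets of size $d/2$, and let $\nu$ be their number. Each partition gives a triple of monic polynomials of degree $d$:
$$p_I=\bigl(F_{[q]\setminus I_1},\,F_{[q]\setminus I_2},\,F_{[q]\setminus I_3}\bigr).$$
Each $d$-element set $A$ occurs as $[q]\setminus I_1$ for exactly $e=\binom d{d/2}$ partitions.

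**Proposition 9.** There is a constant $\gamma\ne0$, depending only on $T_0$, such that for every tensor $S$,
$$\operatorname{Det}(T_0+\varepsilon S)=\gamma\,\varepsilon^\nu\prod_I S(p_I)+O(\varepsilon^{\nu+1}).$$

*Proof.* We show that the singular points of $T_0$ are ordinary double points at the $p_I$. The rest is the standard local description of a dual hypersurface (compare [D]), which we include.

Apply Lemma 5 with $r=q\ge d+1$. At a singular point, every $a_i$ is a root of at least two of the three polynomials. Together they have at most $3d=2q$ roots. Equality must hold throughout, so the point is some $p_I$, up to scaling.

Work in the affine chart of monic triples. The $3d$ values $f^{(j)}(a_i)$ with $i\notin I_j$ are affine coordinates centered at $p_I$. Each $i$ supplies two of them, say $y_i$ and $z_i$. In these coordinates,
$$T_0=\sum_{i=1}^q\alpha_i\,y_iz_i,$$
where each function $\alpha_i$ is nonzero at $p_I$. Thus $p_I$ is a critical point with value zero and invertible Hessian.

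By the implicit function theorem, every tensor $T$ near $T_0$ has a unique critical point near $p_I$ in this chart. Its critical value $\varphi_I(T)$ is holomorphic in $T$, and
$$\varphi_I(T_0+S)=S(p_I)+O(\|S\|^2).\tag{7}$$
The singular points in the chart are exactly the critical points of value zero. By compactness of $(\mathbb P^d)^3$, every singular point of a tensor near $T_0$ lies near some $p_I$. Hence, locally,
$$\{\operatorname{Det}=0\}=\bigcup_I\{\varphi_I=0\}.$$

The linear forms $S\mapsto S(p_I)$ are nonzero and pairwise nonproportional, so these are distinct smooth branches. The polynomial $\operatorname{Det}$ vanishes to order one along each branch. Otherwise its gradient would vanish on a Zariski-dense subset of its zero set, contradicting irreducibility.

Therefore, near $T_0$, $\operatorname{Det}$ is a nonvanishing holomorphic function times $\prod_I\varphi_I$. Now apply (7). ∎

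**Proof of Theorem 2(a).** Given a graph with $E$ edges, amplify with $b=\max(E,5)$ four-cycles. The new graph has at most $5b$ edges. Put $d=10b$, $q=15b$ and $n=d+1$. Encode and pad to obtain $a_1,\dots,a_q,\tau$ with solution size $d$. Let $C$ be the number of solutions.

Put $Z=2^{q+10}$. Use construction (2) with nodes $Za_i$ and targets $\tau_\theta=Z\tau+\theta$ for $\theta=1,2$. Choose the same bound $M$ for both targets, so that $T_0$ is the same.

Neither target is a sum of nodes. By Proposition 6, the polynomial $\varepsilon\mapsto\operatorname{Det}(T_0+\varepsilon R_{\tau_\theta})$ has no zero with $0<|\varepsilon|\le1$. Proposition 9 and (1) give
$$\operatorname{Det}(T_0+\varepsilon R_{\tau_\theta})
=\gamma\,\varepsilon^\nu\prod_{|A|=d}\bigl(Z(\tau-a(A))+\theta\bigr)^e\ \prod_l\Bigl(1-\frac{\varepsilon}{\zeta_{\theta,l}}\Bigr),\tag{8}$$
where every $|\zeta_{\theta,l}|>1$. By (G3), the last product has at most $\Delta=2\cdot4^{3d}$ factors.

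Take $\varepsilon=1/(100\Delta)$. The last product then contributes at most $0.03$, in absolute value, to $\log_2|\operatorname{Det}|$. Define
$$W_\theta=100\Delta\,T_0+R_{\tau_\theta}.$$
These are nondegenerate integer tensors with entries of polynomial bit length. By homogeneity, the ratio of their hyperdeterminants is the ratio of the two expressions (8).

The quotient
$$\frac{Z(\tau-a(A))+2}{Z(\tau-a(A))+1}$$
equals $2$ when $A$ is a solution. Otherwise its binary logarithm has absolute value at most $4/Z$. There are at most $2^q$ sets $A$, so
$$\left|\frac1e\log_2\left|\frac{\operatorname{Det}(W_2)}{\operatorname{Det}(W_1)}\right|-C\right|\le2^{-8}+0.06<\frac1{10}.$$

Two estimates as in Theorem 2(a) therefore determine $C$ with error at most $2\cdot2^{(10b+1)/20}+1/10$. For $b\ge5$, this is less than $2^{b-1}$. The number of perfect matchings of the original graph is determined. ∎

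**Proof of Theorem 3(b).** Encode $K_{m,m}$, padded to $d=2m^2$ and $q=3m^2$, and form $T_0$ and $R_\tau$. For $i\in[q]$, define the trilinear form
$$\chi_i(f,g,h)=f_0g_0h_0-\frac{f(a_i)\,g'(a_i)\,h'(a_i)}{F_{[q]}'(a_i)^2}.$$

Evaluate it at $(f,g,h)=p_I$, and put $A=[q]\setminus I_1$. If $i\in A$, then $f(a_i)=0$, so $\chi_i(p_I)=1$. If $i\notin A$, then $g(a_i)=h(a_i)=0$. Differentiating $fgh=F_{[q]}^2$ twice at $a_i$ then gives $\chi_i(p_I)=0$. Thus $\chi_i(p_I)$ indicates whether $i\in A$.

Introduce a variable $w_i$ for each edge of $K_{m,m}$, and put $w_i=0$ for the padding indices. The tensor
$$S=\delta^{-1}R_\tau+f_0g_0h_0+\sum_iw_i\chi_i$$
satisfies
$$S(p_I)=\delta^{-1}(\tau-a(A))+1+w(A).$$

By Proposition 9, for each fixed $\delta\ne0$, the polynomial $\prod_I S(p_I)$ in $w$ is a limit of scalar multiples of affine substitutions into $\operatorname{Det}$. Divide each factor with $a(A)\ne\tau$ by the constant $\delta^{-1}(\tau-a(A))$, and let $\delta\to0$. The limit is
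$$\Phi(w)=\prod_\pi\bigl(1+w(\pi)\bigr)^e,$$
where $\pi$ ranges over the perfect matchings of $K_{m,m}$. Hence
$$\underline{\mathsf L}(\Phi)\le\underline{\mathsf L}(\operatorname{Det}_{n,n,n})+m^{O(1)}.$$

Apply truncation and Newton's identities to $\Phi(\varepsilon w)$, and divide by $e$. This gives $\sum_\pi w(\pi)^j$ for $1\le j\le m$, and hence the expansion of $\sum_\pi\exp(w(\pi))$ through degree $m$.

For each edge $(u,v)$, substitute the series $\log(1+X_{uv})$, truncated at degree $m$, for its variable. The result agrees through degree $m$ with
$$\sum_\pi\prod_{(u,v)\in\pi}(1+X_{uv}),$$
whose homogeneous part of degree $m$ is $\operatorname{per}(X)$.

Together, these operations increase circuit size by a factor $m^{O(1)}$. They are continuous in the coefficients of the input polynomial, so the same bound holds for border complexity. ∎

## References

[BCL+] M. van den Berg, M. Christandl, V. Lysikov, H. Nieuwboer, M. Walter and J. Zuiddam, *The moment polytope of matrix multiplication is not maximal*, arXiv preprint, March 2025.

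[D] A. Dimca, *Milnor numbers and multiplicities of dual varieties*, Rev. Roumaine Math. Pures Appl. 31 (1986).

[GKZ] I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[HL] C. J. Hillar and L.-H. Lim, *Most tensor problems are NP-hard*, J. ACM 60 (2013), Article 45.

[JN] A. Joux and A. K. Narayanan, *A high dimensional Cramer's rule connecting homogeneous multilinear equations to hyperdeterminants*, ITCS 2025, LIPIcs 325, Article 62.

[Ka] R. M. Karp, *Reducibility among combinatorial problems*, in Complexity of Computer Computations, Plenum, 1972.

[Kh] L. Khachiyan, *On the complexity of approximating extremal determinants in matrices*, J. Complexity 11 (1995).

[M] A. Majumdar, *$\exists\mathbb R$-completeness of tensor degeneracy and a derandomization barrier for hyperdeterminants*, arXiv:2604.17061, 2026.

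[N] A. K. Narayanan, *Hyperdeterminants are hard in four dimensions*, ECCC Report TR25-131, 2025.

[V] L. G. Valiant, *The complexity of computing the permanent*, Theoret. Comput. Sci. 8 (1979).

[Va] A. Vardy, *The intractability of computing the minimum distance of a code*, IEEE Trans. Inform. Theory 43 (1997).
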